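\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Partially conservative sentences are inconsistency statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}

\begin{document}

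\maketitle

\begin{abstract}
We prove a converse to the second incompleteness theorem in Kreisel's form.
A sentence is $\Pi_n$-conservative over a consistent r.e.~extension of Peano Arithmetic if and only if it is equivalent to the inconsistency statement of a $\Sigma_n$-complete provability predicate satisfying L\"ob's conditions, and likewise with $\Sigma_n$ and $\Pi_n$ interchanged.
Hereditary and double conservativity are characterized in the same way.
These results follow from an extension theorem, which determines exactly when an r.e.~list of prescribed values can be extended to a provability predicate.
It also shows that every $\Sigma_1$-complete provability predicate agrees, sentence by sentence, with a Fefermanian one.
We then solve the extension problem for $\Sigma_1$ numerations, and separate the resulting classes of consistency statements.
\end{abstract}

\section{Introduction}

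Fix a consistent recursively enumerable (r.e.)\ extension $T$ of Peano Arithmetic $\PA$.
We write $\Gamma$ for one of the classes $\Sigma_n$, $\Pi_n$ with $n\geq1$, and $\Gamma^d$ for the other.
A sentence $\sigma$ is \emph{$\Gamma$-conservative over $T$} if $T$ proves every $\Gamma$ sentence provable in $T+\sigma$.

The subject began with an inconsistency statement.
Kreisel \cite{Kre62} strengthened the second incompleteness theorem by showing that $\neg\Con_T$ is $\Pi_1$-conservative over $T$.
Guaspari \cite{Gua} then constructed unprovable $\Gamma$-conservative $\Gamma^d$ sentences for every $\Gamma$, together with hereditarily conservative ones, and Solovay constructed doubly conservative ones.
These examples come from Rosser-style fixed points rather than from consistency statements.
Later work has mainly asked which further demands such sentences can meet.
For instance, Kurahashi, Okawa, Shavrukov and Visser \cite{KOSV} settled Guaspari's problem on simultaneous conservativity for finite families of theories.

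In this paper we ask instead what the partially conservative sentences \emph{are}.
The answer is that Kreisel's example, read with an arbitrary provability predicate, is the only one.
Call a formula $\Box(x)$ a \emph{provability predicate} of $T$ if it satisfies L\"ob's derivability conditions.
Call it \emph{$\Gamma$-complete} if $T\vdash\gamma\to\Box\gamma$ for all $\Gamma$ sentences $\gamma$, and \emph{faithful} if $T\vdash\Box\theta$ implies $T\vdash\theta$.
We prove the following for every sentence $\sigma$ and every $\Gamma$.
\begin{enumerate}
\item $\sigma$ is $\Gamma^d$-conservative if and only if $\sigma$ is equivalent to $\Box\bot$ for some $\Gamma$-complete provability predicate $\Box$.
\item The predicate can be chosen faithful if and only if, in addition, $\neg\sigma$ is $\Gamma$-conservative.
\item The equivalence and the conditions on the predicate can be verified in $\PA$ if and only if $\sigma$ is hereditarily $\Gamma^d$-conservative.
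\end{enumerate}
So partial conservativity is the entire content of the second incompleteness theorem for such predicates.
Their consistency statements are characterized without reference to any arithmetization.

Our main theorem is more general.
Suppose that we prescribe the values $\Box\varphi_i\leftrightarrow\psi_i$ for an r.e.~list of sentences $\varphi_i$ and $\psi_i$, the latter of bounded complexity.
We show that a predicate with these values exists exactly when certain explicit conservativity conditions hold.
Solovay's completeness theorem \cite{Sol} fixes the predicate and finds sentences; here the sentences are fixed and the predicate is found.
Unless $\Gamma=\Pi_1$, the predicate is ordinary provability from a definable set of axioms.
The theorem also applies to set theory.
For example, $\ZFC$ has a faithful $\Sigma_1$-complete provability predicate whose $m$-th iterated inconsistency statement is equivalent to $2^{\aleph_0}\leq\aleph_m$, for every $m$.

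Section \ref{Back} recalls earlier work, and Section \ref{Pre} introduces the conservativity conditions.
In Section \ref{Ext}, we prove the extension theorem and derive the results above.
In Section \ref{Sig}, we solve the extension problem for $\Sigma_1$ numerations.
In Section \ref{Cex}, we show that the classes of consistency statements under consideration are distinct.
One intermediate class remains uncharacterized (Problem \ref{P1}), and the problems left open in \cite{KOSV} are not treated here.

\section{Background}\label{Back}

A \emph{theory} is a consistent r.e.~extension of $\PA$ in the language of arithmetic.
A \emph{base} for a theory $T$ is an r.e.~subtheory of $T$ containing $\IS$.
We write $\Th(T)$ for the set of theorems of $T$, and $\Th_\Gamma(T)$ for the $\Gamma$ sentences among them.
For a formula $\Box(x)$ and a sentence $\theta$, we abbreviate $\Box(\gn{\theta})$ by $\Box\theta$.

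\begin{defn}
Let $S$ be a base for $T$.
A formula $\Box(x)$ is a \emph{provability predicate of $T$ over $S$} if, for all sentences $\theta$ and $\chi$,
\begin{description}
\item[D1] if $T\vdash\theta$, then $S\vdash\Box\theta$;
\item[D2] $S\vdash\Box(\theta\to\chi)\to(\Box\theta\to\Box\chi)$;
\item[D3] $S\vdash\Box\theta\to\Box\Box\theta$.
\end{description}
It is \emph{$\Gamma$-complete} if $S\vdash\gamma\to\Box\gamma$ for every $\Gamma$ sentence $\gamma$.
It is \emph{faithful} if $S\vdash\Box\theta$ implies $T\vdash\theta$.
When $S=T$, we omit ``over $S$''.
\end{defn}

Faithfulness together with \textbf{D1} is the \emph{Kreisel condition} of \cite{VisA}.

\begin{fact}[L\"ob \cite{Lob}]\label{Lob}
If $\Box$ is a provability predicate of $T$ over $S$, then $S\vdash\Box(\Box\theta\to\theta)\to\Box\theta$ for every sentence $\theta$.
\qed
\end{fact}

Following Feferman \cite{Fef}, let $\Prv_\alpha(x)$ express provability in predicate logic from the axioms satisfying the formula $\alpha$, and put $\Con_\alpha:\equiv\neg\Prv_\alpha(\gn{\bot})$.
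Formulas of the form $\Prv_\alpha$ are called \emph{Fefermanian}.

\begin{fact}[Kreisel \cite{Kre62}; Smory\'nski \cite{Smo}]\label{KS}
The usual inconsistency statement $\neg\Con_T$ is $\Pi_1$-conservative over $T$.
The sentence $\Con_T$ is $\Sigma_1$-conservative over $T$ if and only if $T$ is $\Sigma_1$-sound.
\qed
\end{fact}

Kreisel's theorem also holds at level $n$ for provability from true $\Sigma_n$ sentences; see \cite[Section 3]{KOSV}.
We use two refinements of conservativity, and we place no restriction on the complexity of $\sigma$.

\begin{defn}\leavevmode
\begin{itemize}
\item $\sigma$ is \emph{hereditarily $\Gamma$-conservative over $T$} if it is $\Gamma$-conservative over every theory between $\PA$ and $T$.
\item $\sigma$ is \emph{doubly $\Gamma$-conservative over $T$} if $\sigma$ is $\Gamma$-conservative and $\neg\sigma$ is $\Gamma^d$-conservative over $T$.
\end{itemize}
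\end{defn}

\begin{fact}[Solovay; see {\cite[Theorem 2.7]{Gua}} or {\cite[Theorem 5.3]{Lin}}]\label{Solovay}
Every theory has a doubly $\Pi_n$-conservative $\Sigma_n$ sentence.
\qed
\end{fact}

Kogure and Kurahashi \cite{KK} study many variants of Fact \ref{Solovay}.
They also survey the known examples, among them a consistency statement of Kurahashi and Visser with a double conservation property.

Consistency statements have been examined from several other directions.
H\'ajkov\'a \cite{Haj} studied how $\Con_\alpha$ varies with $\alpha$.
Visser \cite{VisC,VisF} gave coordinate-free characterizations of consistency for finitely axiomatized theories, in terms of interpretability.
In \cite{VisA}, he showed that the L\"ob, Kreisel and Feferman conditions are independent of one another, and that predicates satisfying suitable \emph{global} closure conditions are Fefermanian.
Kurahashi \cite{Kur} compared the local, uniform and global derivability conditions.

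The results above on conservativity lead from a predicate to a conservative sentence.
We know of no earlier converse.

\begin{prob}\label{Main}
Which sentences are equivalent to $\Box\bot$ for a $\Gamma$-complete provability predicate?
More generally, which values can such a predicate take on given sentences?
\end{prob}

\section{Preliminaries}\label{Pre}

We identify expressions and finite sets with their codes.
We write $\Prf_T(x,p)$ for a primitive recursive proof predicate of $T$, and $T_k$ for the finite set of theorems of $T$ having a proof with code at most $k$.
For a finite set $A$ of sentences, $\Prv_A$ and $\Con_A$ refer to provability from $A$ in predicate logic.
Let $\True_\Gamma(x)$ be the usual $\Gamma$ truth definition for $\Gamma$ sentences.
The next two facts are standard; see \cite{HP,KL}.

\begin{fact}[Essential reflexivity]\label{Refl}
For every finite set $A$ of sentences and every formula $\theta(x)$,
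\[
\PA\vdash\textstyle\bigwedge A\to\forall x\,\bigl(\Prv_A(\gn{\theta(\dot x)})\to\theta(x)\bigr).
\]
The same holds for $\ZF$ in its own language.
\qed
\end{fact}

\begin{fact}\label{Snow}
Let $A_0$ be a finite axiomatization of $\IS$.
Then $\PA$ proves that the following are provable from $A_0$:
\begin{enumerate}
\item every true $\Sigma_1$ sentence;
\item $\gamma\to\True_\Gamma(\gn{\gamma})$, for every $\Gamma$ sentence $\gamma$;
\item $\forall v\,(v\in\num X\to\bigvee_{i\in X}v=\num i)$, for every finite set $X$.\qed
\end{enumerate}
\end{fact}

\begin{defn}
A \emph{prescription} consists of a primitive recursive sequence $(\varphi_i)_{i\in\omega}$ of sentences and a formula $\psi(x)$.
Put $\psi_i:\equiv\psi(\num i)$, and $\psi_X:\equiv\bigwedge_{i\in X}\psi_i$ for finite $X$.
A formula $\Box$ \emph{realizes} the prescription over $S$ if $S\vdash\Box\varphi_i\leftrightarrow\psi_i$ for all $i$.
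\end{defn}

Using a partial truth definition, every non-empty r.e.~set of pairs of sentences with second components of bounded complexity can be presented as a prescription.
The bound is necessary, because $\Box$ is a single formula.

\begin{defn}
Fix $\Gamma$ and a prescription.
A \emph{positive expression} $P$ is built from $\Gamma$ sentences and the $\psi_i$ by $\land$ and $\lor$.
Let $P^*$ result from $P$ by replacing each $\psi_i$ with $\varphi_i\land\psi_i$, leaving the $\Gamma$ constituents unchanged.
For a base $S$ for $T$, we consider two conditions \emph{over $S$}, in which $P$ ranges over positive expressions and $j$ over $\omega$.
\begin{description}
\item[L] If $T\vdash P^*\land\psi_j\to\varphi_j$, then $S\vdash P\to\psi_j$.
\item[K] If $S\vdash P$, then $T\vdash P^*$.
\end{description}
\end{defn}

By putting $P$ in disjunctive normal form, one sees that \textbf{L} is a family of conservation statements.
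It says that, for all finite $X$ and all $j$,
\[
\Th_{\Gamma^d}\Bigl(T+\bigwedge_{i\in X}(\varphi_i\land\psi_i)+\psi_j+\neg\varphi_j\Bigr)\subseteq\Th(S+\psi_X+\neg\psi_j).
\]
The following lemma contains the usual proof of Kreisel's theorem.

\begin{lem}\label{Nec}
Let $\Box$ be a $\Gamma$-complete provability predicate of $T$ over $S$ which realizes a prescription over $S$.
Then \textbf{\upshape L} holds over $S$.
If $\Box$ is faithful, so does \textbf{\upshape K}.
\end{lem}

\begin{proof}
From $S\vdash\psi_i\leftrightarrow\Box\varphi_i$ and \textbf{D1}--\textbf{D3}, we get $S\vdash\psi_i\to\Box(\varphi_i\land\psi_i)$.
Together with $\Gamma$-completeness, this yields $S\vdash P\to\Box P^*$ by induction on $P$.

If $T\vdash P^*\land\psi_j\to\varphi_j$, then $S\vdash P\to\Box(\Box\varphi_j\to\varphi_j)$.
Hence $S\vdash P\to\psi_j$ by Fact \ref{Lob}.
If $S\vdash P$, then $S\vdash\Box P^*$, and faithfulness gives $T\vdash P^*$.
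\end{proof}

We write $\bot\mapsto\sigma$ for the prescription in which every $\varphi_i$ is $\bot$ and every $\psi_i$ is $\sigma$.

\begin{lem}\label{Single}
For the prescription $\bot\mapsto\sigma$ and a base $S$ for $T$,
\begin{enumerate}
\item \textbf{\upshape L} holds over $S$ if and only if $\sigma$ is $\Gamma^d$-conservative over every r.e.~$U$ with $S\subseteq U\subseteq T$;
\item \textbf{\upshape K} holds over $S$ if and only if $\Th_\Gamma(S+\neg\sigma)\subseteq\Th(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each positive $P$ is equivalent to $\gamma_0\lor(\gamma_1\land\sigma)$ for some $\gamma_0,\gamma_1\in\Gamma$ such that $P^*$ is equivalent to $\gamma_0$.
This gives clause 2.
It also shows that \textbf{L} amounts to
\begin{equation}\label{Her}
\Th_{\Gamma^d}(T+\sigma)\subseteq\Th(S+\neg\sigma).
\end{equation}

Assume (\ref{Her}), and let $U+\sigma\vdash\pi$ with $\pi\in\Gamma^d$.
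Then $U+\neg\sigma\vdash\pi$ as well, so $U\vdash\pi$.

For the converse we use an argument of Bennet (see \cite[Section 2]{KOSV}).
Let $T+\sigma\vdash\pi$ with $\pi\in\Gamma^d$.
Then $T\vdash\pi$, so $U:=S+(\pi\lor\neg\sigma)$ lies between $S$ and $T$.
Since $U+\sigma\vdash\pi$, we have $U\vdash\pi$.
Therefore $S+\neg\sigma\vdash\pi$.
\end{proof}

\section{Provability predicates with prescribed values}\label{Ext}

In this section, $S\subseteq T$ are theories.
The proofs use only full induction and Facts \ref{Refl} and \ref{Snow}.
Thus $S$ and $T$ may equally be consistent r.e.~extensions of $\ZF$, with $\Gamma$ still a class of arithmetical sentences.
Subsection \ref{ExtA} answers Problem \ref{Main}, and Subsection \ref{ExtB} draws the consequences.

\subsection{The extension theorem}\label{ExtA}

\begin{thm}\label{ExtThm}
Fix $\Gamma$ and a prescription.
\begin{enumerate}
\item It is realized over $S$ by a $\Gamma$-complete provability predicate of $T$ over $S$ if and only if \textbf{\upshape L} holds over $S$.
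\item It is realized by a faithful such predicate if and only if \textbf{\upshape L} and \textbf{\upshape K} hold over $S$.
\end{enumerate}
If $\Gamma\neq\Pi_1$, the predicate can be chosen Fefermanian and such that $S\vdash\forall x\,(\Box(x)\to\Box(\gn{\Box(\dot x)}))$.
If $\Gamma=\Sigma_n$ and $\psi(x)$ is $\Sigma_n$, it is $S$-provably equivalent to a $\Sigma_{n+1}$ formula.
\end{thm}

The predicate will accept axioms in stages and stop before it produces a forbidden value, as Feferman's predicate \cite{Fef} stops before an inconsistency.
Feferman's predicate fails \textbf{D3}.
To obtain \textbf{D3}, each stage will assert its own acceptability.
Condition \textbf{L} is what makes this assertion harmless.
A Rosser-style clause, akin to those used for faithful interpretability \cite{Lin}, takes care of faithfulness.

\begin{proof}
Necessity is Lemma \ref{Nec}.
Assume \textbf{L}.
We define formulas $\Good(k)$ and $\Box(x)$ by the Fixed Point Theorem, so their codes are available in what follows.

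A \emph{$k$-pair} $(X,C)$ consists of a set $X\subseteq\{0,\ldots,k\}$ and a set $C$ of $\Gamma$ sentences with codes at most $k$.
We define a finite set $A_k(X,C)$ of sentences which includes
\[
T_k\cup\{\varphi_i,\psi_i:i\in X\}\cup C,
\]
together with a notion of \emph{following from} it.
\begin{itemize}
\item Case $\Gamma\neq\Pi_1$.
Add the sentences $\Good(\num l)$ for $l\leq k$.
``Follows from'' means ``is provable in predicate logic from''.
\item Case $\Gamma=\Pi_1$.
Take the least superset which contains $\Box\chi$ whenever the sentence $\chi$ has code at most $k$ and is a tautological consequence of the superset.
``Follows from'' means ``is a tautological consequence of''.
\end{itemize}
Let $E(k,X,C,x)$ be the natural $\Sigma_1$ formula saying that $(X,C)$ is a $k$-pair and $x$ follows from $A_k(X,C)$.
In the second case, $E$ is primitive recursive.
Put
\begin{align*}
D(k,x)&:\equiv\exists X\,\exists C\,\bigl(\forall i\in X\,\psi(i)\land\forall c\in C\,\True_\Gamma(c)\land E(k,X,C,x)\bigr),\\
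\Box(x)&:\equiv\exists k\,\bigl(\Good(k)\land D(k,x)\bigr).
\end{align*}
The formula $\Good(k)$ is chosen to be $S$-provably equivalent to the statement that, for every $l\leq k$,
\begin{align}
&\forall j\leq l\,\bigl(D(l,\gn{\varphi_j})\to\psi(j)\bigr),\ \text{and}\label{G1}\\
&\forall x\leq l\,\bigl(\Prf_S(\gn{\Box(\dot x)},l)\to D(l,x)\bigr).\label{G2}
\end{align}
We assume that any proof of $\Box(\num x)$ has code at least $x$.

The sets $A_k(X,C)$ increase with $k$, $X$ and $C$.
Hence $S$ proves that $D(k,x)$ is monotone in $k$, and that each $D(k,\cdot)$ is closed under modus ponens.

\begin{cl}\label{C1}
For each sentence $\theta$, there is an $m$ such that
\[
S\vdash\forall k\geq\num m\,\bigl(D(k,\gn{\theta})\to D(k,\gn{\Box\theta})\bigr).
\]
\end{cl}

\begin{proof}
If $\Gamma=\Pi_1$, let $m$ be the code of $\theta$.
Otherwise, choose $m$ with $A_0\subseteq T_m$, and reason in $S$.

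Let $k\geq m$, and let $(X,C)$ witness $D(k,\gn{\theta})$.
By Fact \ref{Snow}, the set $A_k(X,C)$ proves each of
\[
\forall i\in\num X\,\psi(i),\qquad\forall c\in\num C\,\True_\Gamma(c),\qquad E(\num k,\num X,\num C,\gn{\theta}).
\]
So it proves $D(\num k,\gn{\theta})$.
It also contains $\Good(\num k)$, and hence proves $\Box\theta$.
Thus $(X,C)$ witnesses $D(k,\gn{\Box\theta})$.
\end{proof}

\begin{cl}\label{C2}
For each $k$ and each sentence $\theta$, there is a positive expression $P_{k,\theta}$ such that
\[
S\vdash D(\num k,\gn{\theta})\leftrightarrow P_{k,\theta}
\qquad\text{and}\qquad
T\vdash\Good(\num k)\land P_{k,\theta}^*\to\theta.
\]
\end{cl}

\begin{proof}
For each $k$-pair $(X,C)$, put
\[
U_{X,C}:=T+\Good(\num k)+\{\varphi_i,\psi_i:i\in X\}+C.
\]
We first check that $U_{X,C}$ proves every member of $A_k(X,C)$.
If $\Gamma\neq\Pi_1$, this is clear.
If $\Gamma=\Pi_1$, each added member is $\Box\chi$ for some $\chi$ following from $A_k(X,C)$.
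For such $\chi$, the theory $U_{X,C}$ proves $D(\num k,\gn{\chi})$, and hence $\Box\chi$.

If $\Gamma=\Pi_1$, let $P_{k,\theta}$ be the disjunction of $\psi_X\land\bigwedge C$ over those $k$-pairs for which $\theta$ follows from $A_k(X,C)$.
Each corresponding $U_{X,C}$ proves $\theta$, as required.

If $\Gamma\neq\Pi_1$, then $\Sigma_1\subseteq\Gamma$.
Let $P_{k,\theta}$ be the disjunction over all $k$-pairs of
\[
\textstyle\psi_X\land\bigwedge C\land\Prv_{A_k(X,C)}(\gn{\theta}).
\]
By Fact \ref{Refl}, $U_{X,C}\vdash\Prv_{A_k(X,C)}(\gn{\theta})\to\theta$, as required.
\end{proof}

\begin{cl}\label{C3}
If $p$ is an $S$-proof of $\Box(\num x)$, then $S\vdash D(\num p,\num x)$.
\end{cl}

\begin{proof}
Reason in $S$.
Since $\Box(x)$ holds, there is a good $k$ with $D(k,x)$.
If $k\leq p$, then $D(p,x)$ follows by monotonicity.
If $k>p$, it follows from (\ref{G2}) with $l=p$.
\end{proof}

\begin{cl}\label{C4}
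$S\vdash\Good(\num k)$ for every $k$.
\end{cl}

\begin{proof}
Fix $k$.
By Claim \ref{C3}, $S$ proves (\ref{G2}) for every $l\leq k$.
We show that $S+\psi_X\vdash\Good(\num k)$ by downward induction on $X\subseteq\{0,\ldots,k\}$.
The claim is the case $X=\emptyset$.

Let $j\leq l\leq k$.
For (\ref{G1}), we need
\[
S+\psi_X\vdash D(\num l,\gn{\varphi_j})\to\psi_j.
\]
This is trivial if $j\in X$.
Otherwise, put $P:\equiv P_{l,\varphi_j}\land\psi_X$.
The theory $T+P^*+\psi_j$ proves $\psi_{X\cup\{j\}}$.
By the induction hypothesis it proves $\Good(\num k)$, and so $\Good(\num l)$.
By Claim \ref{C2}, it proves $\varphi_j$.
Now \textbf{L} gives $S\vdash P\to\psi_j$, which is what we needed.
\end{proof}

We return to the proof of the theorem.
By Claim \ref{C4} and monotonicity, for each fixed $m$, the theory $S$ proves that any good stage witnessing $\Box(x)$ can be replaced by a good stage $k\geq m$.

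\emph{Derivability conditions.}
A theorem of $T$ lies in some $T_k$, and $\num k$ is provably good.
This gives \textbf{D1}.
Similarly, $S\vdash\gamma\to D(\num k,\gn{\gamma})$ whenever $\gamma\in\Gamma$ has code at most $k$.
This gives $\Gamma$-completeness.
For \textbf{D2}, pass to the larger of two good stages.
Claim \ref{C1} gives \textbf{D3}.

\emph{Realization.}
We have $S\vdash\psi_j\to D(\num j,\gn{\varphi_j})$, so $S\vdash\psi_j\to\Box\varphi_j$.
Conversely, in $S$, if $\Box\varphi_j$ holds, then it is witnessed by a good $k\geq j$.
Then (\ref{G1}) yields $\psi_j$.

\emph{Faithfulness.}
Assume \textbf{K}, and let $p$ be an $S$-proof of $\Box\theta$.
By Claims \ref{C2} and \ref{C3}, $S\vdash P_{p,\theta}$.
So $T\vdash P_{p,\theta}^*$ by \textbf{K}.
Hence $T\vdash\theta$ by Claims \ref{C2} and \ref{C4}.

\emph{The additional properties.}
Let $\Gamma\neq\Pi_1$.
Let $\alpha(x)$ say that $x\in A_k(X,C)$ for some good $k$ and some $k$-pair $(X,C)$ with $\forall i\in X\,\psi(i)$ and $\forall c\in C\,\True_\Gamma(c)$.
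By induction in $S$, every finite set of $\alpha$-axioms is contained in a single such $A_k(X,C)$.
Thus $S\vdash\forall x\,(\Prv_\alpha(x)\leftrightarrow\Box(x))$, and $\Prv_\alpha$ inherits all the properties just proved.

In this case, the proof of Claim \ref{C1} works with a variable in place of $\gn{\theta}$ and with one fixed $m$.
This gives the quantified form of \textbf{D3} for $\Box$.
It transfers to $\Prv_\alpha$, since the equivalence of the two formulas belongs to some $T_k$.

Finally, if $\Gamma=\Sigma_n$ and $\psi$ is $\Sigma_n$, then by collection $D$ is $\Sigma_n$, and $\Good$ and $\Box$ are $\Sigma_{n+1}$.
\end{proof}

\subsection{Consistency statements}\label{ExtB}

Applying Theorem \ref{ExtThm} and Lemma \ref{Single} with $S=T$ and with $S=\PA$, we obtain the converse to the second incompleteness theorem.

\begin{cor}\label{Conv}
Let $\sigma$ be any sentence.
\begin{enumerate}
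\item $\sigma$ is $\Gamma^d$-conservative over $T$ if and only if $T\vdash\sigma\leftrightarrow\Box\bot$ for some $\Gamma$-complete provability predicate $\Box$ of $T$.
\item $\sigma$ is doubly $\Gamma^d$-conservative over $T$ if and only if $T\vdash\sigma\leftrightarrow\Box\bot$ for some faithful $\Gamma$-complete provability predicate $\Box$ of $T$.
\item For arithmetical $T$, the sentence $\sigma$ is hereditarily $\Gamma^d$-conservative over $T$ if and only if $\PA\vdash\sigma\leftrightarrow\Box\bot$ for some $\Gamma$-complete provability predicate $\Box$ of $T$ over $\PA$.
\end{enumerate}
Unless $\Gamma=\Pi_1$, the sentence $\Box\bot$ can be taken to be $\neg\Con_\alpha$ for some formula $\alpha$.
\qed
\end{cor}

\begin{rem}
A Fefermanian provability predicate is automatically $\Sigma_1$-complete.
So a sentence $\theta$ is equivalent to $\Con_\alpha$, with $\Prv_\alpha$ a faithful provability predicate of $T$, exactly when $\theta$ is $\Sigma_1$-conservative and $\neg\theta$ is $\Pi_1$-conservative.
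In other words, the two conservation properties in Fact \ref{KS} characterize these consistency statements.
\end{rem}

Next, we prescribe all values at once.

\begin{cor}\label{NF}
Let $\Gamma\neq\Pi_1$, and let $\Box$ be a $\Gamma$-complete provability predicate of $T$ over $S$.
Then there is a formula $\alpha$ such that $S\vdash\Box\theta\leftrightarrow\Prv_\alpha(\gn{\theta})$ for every sentence $\theta$, and $\Prv_\alpha$ satisfies the quantified form of \textbf{\upshape D3}.
\end{cor}

\begin{proof}
Let $(\varphi_i)_{i\in\omega}$ list all sentences, and put $\psi(x):\equiv\Box(\gn{\varphi_x})$.
This prescription satisfies \textbf{L} by Lemma \ref{Nec}.
Apply Theorem \ref{ExtThm}.
\end{proof}

Thus the local derivability conditions with $\Sigma_1$-completeness allow no more operators on sentences than the global ones, provided that the complexity of the predicate may increase.

We close this section with an example in which the prescribed sentences do not mention syntax.

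\begin{cor}\label{CH}
Suppose that $\ZFC$ is consistent.
For each $n\geq1$, there is a faithful $\Sigma_n$-complete Fefermanian provability predicate $\Box$ of $\ZFC$ such that, for all $m\in\omega$,
\[
\ZFC\vdash\Box^m\bot\leftrightarrow2^{\aleph_0}\leq\aleph_m.
\]
Moreover, the continuum hypothesis and its negation are each equivalent to the consistency statement of a faithful Fefermanian provability predicate of $\ZFC$.
\end{cor}

\begin{proof}
We use the fact that every countable model of $\ZFC$ has, for each $m\geq1$, a forcing extension satisfying $2^{\aleph_0}=\aleph_m$.
The extension satisfies the same arithmetical sentences.

Let $\varphi_i$ be $2^{\aleph_0}\leq\aleph_i$, and let $\psi(x)$ be $2^{\aleph_0}\leq\aleph_{x+1}$.
Then $\varphi_0$ is refutable, and $\psi_i$ is equivalent to $\varphi_{i+1}$.
So it suffices to verify \textbf{L} and \textbf{K}.

\textbf{L}: Let $M$ be a countable model of $\ZFC+P+\neg\psi_j$, and force $2^{\aleph_0}=\aleph_{j+1}$ over it.
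If $M\models\psi_i$, then $i>j$, so the extension satisfies $\varphi_i\land\psi_i$.
Hence the extension satisfies $P^*\land\psi_j\land\neg\varphi_j$.

\textbf{K}: Suppose $\ZFC\vdash P$, and let $M$ be a countable model of $\ZFC$.
Force every $\psi_i$ occurring in $P$ to fail.
The arithmetical sentence obtained from $P$ by replacing these $\psi_i$ with $\bot$ holds in the extension, and therefore in $M$.
Hence $M\models P^*$.

For the last assertion, both sentences are conservative for all arithmetical sentences, so Corollary \ref{Conv}.2 applies.
\end{proof}

\section{$\Sigma_1$ numerations}\label{Sig}

We now turn to the classical predicates $\Prv_\alpha$ with $\alpha\in\Sigma_1$.
Let $T$ be an arithmetical theory, let $\Gamma=\Sigma_1$, and put
\[
B:=\IS+\Th_{\Sigma_1}(T).
\]
If $T$ is $\Sigma_1$-sound, then $B$ is just $\IS$.
For these predicates, condition \textbf{L} has to hold over $B$.

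\begin{thm}\label{SigThm}
For any prescription, the following are equivalent:
\begin{enumerate}
\item It is realized over $T$ by a faithful provability predicate $\Prv_\alpha$ of $T$ with $\alpha\in\Sigma_1$;
\item It is realized over $T$ by a faithful $\Sigma_1$ provability predicate of $T$ which is also a $\Sigma_1$-complete provability predicate of $T$ over $B$;
\item There is a $\Sigma_1$ formula $\psi'(x)$, with $T\vdash\psi_i\leftrightarrow\psi'_i$ for all $i$, such that the prescription with $\psi'$ in place of $\psi$ satisfies \textbf{\upshape L} over $B$ and \textbf{\upshape K} over $T$.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$:
Over $\IS$, the formula $\Prv_\alpha$ is equivalent to a $\Sigma_1$ formula $\Box$ and satisfies \textbf{D2}.
If $T\vdash\theta$, then $\Box\theta\in\Th_{\Sigma_1}(T)$, so \textbf{D1} holds over $B$.
In particular, $B$ proves that the axioms of Robinson's arithmetic are $\alpha$-provable.
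Provable $\Sigma_1$-completeness now gives $\Sigma_1$-completeness over $B$.
Condition \textbf{D3} is a special case of this.

$2\Rightarrow3$:
Put $\psi'(x):\equiv\Box(\gn{\varphi_x})$, and apply Lemma \ref{Nec} over $B$ and over $T$.

$3\Rightarrow1$:
We may assume that $\psi$ is $\psi'$.
Let $D(k,x)$ say that, for some $X\subseteq\{0,\ldots,k\}$ with $\forall i\in X\,\psi(i)$, the sentence $x$ is provable from $T_k\cup\{\varphi_i:i\in X\}$.
This formula is $\Sigma_1$ over $\IS$.
For each $k$ and $\theta$, the theory $\IS$ proves $D(\num k,\gn{\theta})$ equivalent to
\[
P_{k,\theta}:\equiv\bigvee_{X\subseteq\{0,\ldots,k\}}\bigl(\psi_X\land\Prv_{T_k\cup\{\varphi_i:i\in X\}}(\gn{\theta})\bigr).
\]
By Fact \ref{Refl}, $T\vdash P_{k,\theta}^*\to\theta$.
Put
\[
\varepsilon(l):\equiv\forall j\leq l\,\bigl(D(l,\gn{\varphi_j})\to\psi(j)\bigr).
\]
Condition \textbf{L} over $B$ gives $B\vdash\varepsilon(\num l)$ for every $l$.
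Thus $\varepsilon(\num l)$ is provable from $A_0$ and a $\Sigma_1$ theorem of $T$.
By Fact \ref{Snow}.1,
\begin{equation}\label{eps}
T\vdash\Prv_{A_0}(\gn{\varepsilon(\num l)})\qquad\text{for every $l$}.
\end{equation}

By the Fixed Point Theorem, choose a $\Sigma_1$ formula $\Good(k)$ saying that, for all $l\leq k$,
\[
\Prv_{A_0}(\gn{\varepsilon(\dot l)})\ \land\ \forall x\leq l\,\bigl(\Prf_T(\gn{\Box(\dot x)},l)\to D(l,x)\bigr),
\]
where $\Box(x):\equiv\exists k\,(\Good(k)\land D(k,x))$.
The proof of Claim \ref{C3} applies with $T$ in place of $S$.
Together with (\ref{eps}), it shows that $T\vdash\Good(\num k)$ for every $k$.
By Fact \ref{Refl},
\[
T\vdash\forall k\,(\Good(k)\to\varepsilon(k)).
\]

As in Theorem \ref{ExtThm}, it follows that $\Box$ satisfies \textbf{D1} and \textbf{D2} and realizes the prescription.
If $p$ is a $T$-proof of $\Box\theta$, then $T\vdash P_{p,\theta}$.
So $T\vdash P_{p,\theta}^*$ by \textbf{K}, and $T\vdash\theta$.

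Finally, $T$ proves $\Box$ equivalent to $\Prv_\alpha$, where the $\Sigma_1$ formula $\alpha(x)$ says that $x\in T_k\cup\{\varphi_i:i\leq k,\ \psi(i)\}$ for some good $k$.
Provable $\Sigma_1$-completeness gives \textbf{D3}.
\end{proof}

Prescribing all values, we see that every predicate as in clause 2 is $T$-provably equivalent, sentence by sentence, to some $\Prv_\alpha$ with $\alpha\in\Sigma_1$.
Prescribing only the value at $\bot$ gives a coordinate-free description of Feferman's consistency statements.

\begin{cor}\label{FefCon}
Let $T$ be $\Sigma_1$-sound.
For any sentence $\theta$, the following are equivalent:
\begin{enumerate}
\item $T\vdash\theta\leftrightarrow\Con_\alpha$ for some $\Sigma_1$ formula $\alpha$ defining a set of axioms for $T$ in the standard model;
\item $T\vdash\theta\leftrightarrow\neg\sigma$ for some false $\Sigma_1$ sentence $\sigma$ which is $\Pi_1$-conservative over every base for $T$.
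\end{enumerate}
\end{cor}

\begin{proof}
By $\Sigma_1$-soundness, a $\Sigma_1$ formula $\alpha$ defines a set of axioms for $T$ exactly when $\Prv_\alpha$ is a faithful provability predicate of $T$.
For the same reason, a $\Pi_1$ sentence is $\Sigma_1$-conservative over $T$ exactly when it is true.
Apply Theorem \ref{SigThm} and Lemma \ref{Single} to the prescription $\bot\mapsto\neg\theta$.
\end{proof}

\section{Counterexamples}\label{Cex}

Let $T$ be $\Sigma_1$-sound.
We have met three conditions on a $\Pi_1$ sentence $\theta$, with equivalence taken in $T$.
\begin{description}
\item[C1] $\theta$ is equivalent to $\Con_\alpha$ for a $\Sigma_1$ formula $\alpha$ defining a set of axioms for $T$.
\item[C2] $\theta$ is equivalent to $\neg\Box\bot$ for a faithful $\Sigma_1$-complete provability predicate $\Box\in\Sigma_1$.
\item[C3] $\theta$ is equivalent to $\neg\Box\bot$ for a faithful $\Sigma_1$-complete provability predicate $\Box$ of any complexity.
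\end{description}
Clearly \textbf{C1} $\Rightarrow$ \textbf{C2} $\Rightarrow$ \textbf{C3}.
We show that neither implication can be reversed.

The first counterexample also shows that the bound $\Sigma_{n+1}$ in Theorem \ref{ExtThm} is optimal.
It adapts the Rosser argument behind Smory\'nski's part of Fact \ref{KS}.
For $\chi\equiv\exists x\,\chi_0(x)$ and $\eta\equiv\exists y\,\eta_0(y)$, write
\begin{align*}
\chi\prec\eta&:\equiv\exists x\,(\chi_0(x)\land\forall y\leq x\,\neg\eta_0(y)),\\
\eta\preceq\chi&:\equiv\exists y\,(\eta_0(y)\land\forall x<y\,\neg\chi_0(x)).
\end{align*}
In $\PA$, these two sentences are incompatible, and $\chi\lor\eta$ implies one of them.

\begin{thm}\label{Cex1}
For every theory $T$, there is a $\Sigma_n$ sentence $\sigma$ such that
\begin{enumerate}
\item $T\vdash\sigma\leftrightarrow\Box\bot$ for some faithful $\Sigma_n$-complete provability predicate $\Box\in\Sigma_{n+1}$;
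\item $T\nvdash\Box\bot\to\sigma$ for every $\Sigma_n$-complete provability predicate $\Box\in\Sigma_n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact \ref{Solovay}, let $\eta\in\Sigma_n$ be doubly $\Pi_n$-conservative over $T$.
Then $T+\eta$ is consistent and $T\nvdash\eta$.
Let $\xi\in\Sigma_n$ be doubly $\Pi_n$-conservative over $T+\eta$, and put $\sigma:\equiv\eta\land\xi$.

The sentence $\sigma$ is $\Pi_n$-conservative over $T$.
Its negation is $\Sigma_n$-conservative over $T$, because it follows from $\neg\eta$.
So clause 1 holds by Theorem \ref{ExtThm} and Lemma \ref{Single}.

Suppose that $\Box$ violates clause 2.
Choose a $\Sigma_n$ sentence $\gamma$ with $\PA\vdash\gamma\leftrightarrow(\Box\neg\gamma\prec\eta)$, and put $\gamma':\equiv(\eta\preceq\Box\neg\gamma)$.
In $T$, the sentence $\gamma$ implies both $\Box\neg\gamma$ and $\Box\gamma$.
Hence $T\vdash\gamma\to\sigma$.

Since $T+\eta\vdash\gamma\lor\gamma'$, we get $T+\eta+\neg\xi\vdash\gamma'$.
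By the choice of $\xi$, we have $T+\eta\vdash\gamma'$, and so $T+\eta\vdash\neg\gamma$.
As $T\vdash\gamma\to\eta$, it follows that $T\vdash\neg\gamma$.
Then $T\vdash\Box\neg\gamma$, so $T\vdash\gamma\lor\gamma'$, and hence $T\vdash\gamma'$.
This gives $T\vdash\eta$, a contradiction.
\end{proof}

The second counterexample shows that $B$ cannot be replaced by $T$ in clause 2 of Theorem \ref{SigThm}.
It uses a variant of the slow provability of Pakhomov and Visser \cite{VisA}.
Here each $\Sigma_1$ sentence is recognized as provable only after a delay depending on that sentence.

\begin{thm}\label{Cex2}
Let $T$ be $\Sigma_1$-sound.
There is a faithful $\Sigma_1$-complete provability predicate $\Box\in\Sigma_1$ such that $T\nvdash\neg\Box\bot\to\Con_\alpha$ for every $\Sigma_1$ formula $\alpha$ defining a set of axioms for $T$.
\end{thm}

\begin{proof}
Let $G(j,u,y)$ be the primitive recursive relation which says that $y>u$ and that the following holds.
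Whenever a sentence $\forall x\exists z\,\delta(x,z)$ with $\delta\in\Delta_0$ has a proof from $T_j$ with code at most $u$, we have $\forall x\leq u\,\exists z<y\,\delta(x,z)$.

Provably in $\IS$, this relation persists when $j$ or $u$ is decreased, or $y$ is increased.
By Fact \ref{Refl} and collection,
\begin{equation}\label{tot}
T\vdash\forall u\,\exists y\,G(\num j,u,y)\qquad\text{for every $j$}.
\end{equation}

Say that $u$ \emph{verifies} $\gamma$ if $\gamma\leq u$ and $\gamma$ is a sentence $\exists v\,\delta(v)$, with $\delta\in\Delta_0$, having a witness at most $u$.
Define two finite sets:
\begin{align*}
W_t&:=T_t\cup\{\gamma:t\text{ verifies }\gamma\},\\
V_y&:=\{\theta:\exists u\,(\Prf_T(\theta,u)\land G(u,u,y))\}\\
&\qquad\cup\{\gamma:\exists u\,(u\text{ verifies }\gamma\land G(\gamma,u,y))\}.
\end{align*}
Let $\Box(x)$ be the $\Sigma_1$ formula saying that $x$ is a tautological consequence of some $V_y$.

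The sets $V_y$ increase with $y$, so \textbf{D2} holds.
From (\ref{tot}) we obtain \textbf{D1} and $\Sigma_1$-completeness, and hence \textbf{D3}.
For standard $y$, the set $V_y$ consists of theorems of $T$.
Thus $\Box$ is faithful, by $\Sigma_1$-soundness.

Suppose that $T\vdash\neg\Box\bot\to\Con_\alpha$.
Choose $m$ such that $T_m$ contains $A_0$ and this implication.
For every $k$, the theory $\IS$ proves that the members of $T_k$ are $\alpha$-provable.
Therefore
\begin{equation}\label{all}
T_m\vdash\neg\Con_{T_k}\to\Box\bot\qquad\text{for every $k$}.
\end{equation}

Consider the conjunctions of sets of $\Sigma_1$ sentences with codes below $m$, including the empty set.
Let $\gamma_1,\ldots,\gamma_r$ be those consistent with $T$.
Choose $k\geq m$ so large that $T_k$ refutes all the others and proves $\forall u\exists y\,G(\num m,u,y)$.

Choose $\tau$ with $\IS\vdash\tau\leftrightarrow\exists t\,\tau_0(t)$.
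Here the primitive recursive formula $\tau_0(t)$ says that $t$ is a proof of $\neg\tau$ from $T_k$, and that none of $\neg\gamma_1,\ldots,\neg\gamma_r$ is a tautological consequence of $W_t$.

For standard $t$, the set $W_t$ consists of theorems of $T$.
So a proof $t$ of $\neg\tau$ from $T_k$ would satisfy $\tau_0$, and $T_k$ would be inconsistent.
Hence there is a model $M$ of $T_k+\tau$.
Fix $t\in M$ satisfying $\tau_0$.
Then $t$ is nonstandard.

By provable $\Sigma_1$-completeness, $\IS\vdash\tau\to\neg\Con_{T_k}$.
So (\ref{all}) gives
\[
T_m\vdash\forall x\,\exists y\,\bigl(\tau_0(x)\to\text{``$V_y$ is propositionally inconsistent''}\bigr).
\]
Over $\IS$, rewrite this as $\forall x\exists z\,\delta(x,z)$ with $\delta\in\Delta_0$, in such a way that $z$ bounds a witness $y$.
The resulting sentence has a standard proof from $T_m$, whose code is below $t$.

In $M$, let $y_0$ be least with $G(m,t,y_0)$.
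Then there is a $y<y_0$ such that $V_y$ is propositionally inconsistent.
By the minimality of $y_0$, the relation $G(j,u,y)$ fails whenever $j\geq m$ and $u\geq t$.
Consequently, every member of $V_y$ either belongs to $W_t$ or is a $\Sigma_1$ sentence with code below $m$ which holds in $M$.

The conjunction of the $\Sigma_1$ sentences with codes below $m$ which hold in $M$ is consistent with $T_k$, so it is some $\gamma_i$.
Thus, in $M$, the sentence $\neg\gamma_i$ is a tautological consequence of $W_t$.
This contradicts $\tau_0(t)$.
\end{proof}

Corollaries \ref{FefCon} and \ref{Conv} characterize \textbf{C1} and \textbf{C3} by partial conservativity.
We have no such description of the class strictly between them.

\begin{prob}\label{P1}
Can \textbf{C2} be characterized by conservation properties?
Is either \textbf{C1} or \textbf{C2} first-order definable in the lattice of $\Pi_1$ sentences modulo $T$?
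\end{prob}

\end{document}
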